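\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Lma}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Growth Types of Expanding Gradient Ricci Solitons]
{The Growth Types of Expanding Gradient Ricci Solitons with Nonnegative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the volume growth types of complete expanding gradient Ricci solitons with nonnegative scalar curvature in every dimension $n\geq4$. They are exactly the functions $\rho^n w(\rho)$, where $w$ is nondecreasing and at most exponential. Each type is realized by a noncollapsed soliton with positive scalar curvature whose potential grows quadratically. We also obtain such solitons with proper potentials of arbitrarily slow growth, and others with no tangent cone at infinity.
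\end{abstract}

\maketitle

\section{Introduction}

Expanding Ricci solitons are the self-similar Ricci flows which emerge from singular initial data. They are expected to describe how a flow continues past a conical singularity, and the cones which arise in this way have nonnegative scalar curvature. It is therefore natural to ask what the condition $R\geq0$ says about an expanding soliton at large distances. For shrinking solitons, where $R\ge0$ is automatic, H.-D. Cao and D. Zhou \cite{CZ} proved that the potential grows quadratically and the volume growth is at most Euclidean.

For expanding solitons, J. A. Carrillo and L. Ni \cite{CN} showed that $R\geq 0$ forces the volume growth to be at least Euclidean. An argument of O. Munteanu and J. Wang \cite{MW} shows that it is at most exponential. Better upper bounds have required further hypotheses. C.-W. Chen \cite{Ch} obtained Euclidean growth from decay conditions on the Ricci and scalar curvatures, and he studied the tangent cones at infinity when the curvature decays faster than quadratically. He also pointed out that the growth of the potential was unknown without control of the Ricci curvature. Chen and A. Deruelle \cite{CD} established a conical structure under quadratic curvature decay. P.-Y. Chan, Z. Ma and Y. Zhang \cite{CMZ} proved that bounded scalar curvature and a proper potential together imply polynomial growth, and at most Euclidean growth when $n=3$. To our knowledge, it was not known whether a soliton with $R\geq0$ and proper potential can have infinite asymptotic volume ratio.

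In this article we solve the volume growth problem for $R\geq 0$ in all dimensions $n\geq4$. We prove in Theorem \ref{main} that \emph{the growth types of complete $n$-dimensional expanding gradient Ricci solitons with $R\geq0$ are precisely the functions}
$$\rho^n w(\rho),\qquad w \text{ \emph{positive and nondecreasing}},\quad w(\rho)\leq Ce^{C\rho}.$$
Moreover, each of them occurs on a noncollapsed soliton with $R>0$ whose potential is comparable to the squared distance. Thus $\rho^n\log(1+\rho)$, $\rho^\alpha$ for every real $\alpha\geq n$, and $e^{\rho^\beta}$ for every $\beta\in(0,1]$ all occur. The construction also allows us to prescribe the lower growth of the potential. It shows that neither hypothesis in the polynomial bound of \cite{CMZ} can be removed, and that a tangent cone at infinity need not exist along any sequence of scales. Our examples for $n\geq5$ are products of four-dimensional ones with Euclidean spaces. We do not determine their diffeomorphism types, and we do not treat $n=3$.

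The known general existence theorems produce asymptotically conical solitons, which have Euclidean growth. Deruelle \cite{De} treated positively curved cones, and R. Conlon, Deruelle and S. Sun \cite{CDS} treated K\"ahler cones. R. Bamler and E. Chen \cite{BC} treated all cones over $\mathbb S^3$ with $R\geq 0$. We apply their theorem to a sequence of links modelled on larger and larger trees, and take a limit. The use of trees to prescribe growth comes from R. Grimaldi and P. Pansu \cite{GP}, and was adapted to positive scalar curvature by A. Das and S. Maity \cite{DM}. The difficulty here is that the degree theory of \cite{BC} does not describe the interior of the soliton. Distant branches of the link might be joined by short paths, or the interior might contain a large volume. We exclude both possibilities by estimates which do not depend on the size of the link.

These estimates hold in every dimension and are proved in the next section. In Section 3 we construct the links and control the curvature and the potential of the corresponding solitons. The volume growth is determined in Section 4, and tangent cones are discussed in the last section. We write $d$ for the distance from a base point $O$, and $B_\rho$ for the ball of radius $\rho$ about $O$. The letters $c$ and $C$ denote positive constants which can change from line to line.

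\section{The $f$-harmonic functions on asymptotically conical solitons}

Let $(M^n,g,f)$ be a complete connected expanding gradient Ricci soliton, scaled so that
$$\Ric+\nabla^2f=-\tfrac12g .$$
Put $u=-f$, $V=u+\frac n2$ and $\Delta_f=\Delta+\langle\nabla u,\nabla\,\cdot\,\rangle$. The following identities are standard.

\begin{Lma}[R. S. Hamilton, \cite{Ha}]\label{ident}
After adding a constant to $f$, we have
$$R+|\nabla u|^2=u,\quad \Delta u=R+\tfrac n2,\quad \Delta_fV=V,\quad \Delta_fR=-R-2|\Ric|^2 .$$
\end{Lma}

We use this normalization and assume $R\geq0$ from now on. Then $0\leq R\leq u$, and $\sqrt u$ and $\sqrt V$ are $\frac12$-Lipschitz. By the strong maximum principle, either $R>0$ or $R\equiv0$. Let $\varphi_t$, $t>0$, be the flow of $-t^{-1}\nabla u$ with $\varphi_1=\mathrm{id}$. Then $g(t)=t\varphi_t^*g$ is a Ricci flow, and every smooth function $F$ satisfies
\begin{equation}\label{heat}
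(\partial_t-\Delta_{g(t)})(F\circ\varphi_t)=-t^{-1}(\Delta_fF)\circ\varphi_t .
\end{equation}

Our first lemma forces subsolutions of $\Delta_fF=F$ to grow at a definite rate.

\begin{Lma}\label{grow}
Suppose that $|\Rm|\leq C_1V$ on $M$. For each $K\geq1$ there is $D=D(n,C_1,K)$ with the following property. If $\Delta_fF\geq F$ on $M$ and $F(x)>0$, then $F>KF(x)$ at some point within distance $D\sqrt{V(x)}$ of $x$.
\end{Lma}

\begin{proof}
Put $v=V(x)\geq1$ and $d_x=\operatorname{dist}(x,\cdot)$. We have $|\Ric|\leq Cv$ on the unit ball about $x$. Let $\alpha$ be a unit-speed minimizing geodesic from $x$ of length $d_x$, and let $\delta=\min\{d_x,v^{-1/2}\}$. The second variation formula with the cutoff $\min\{s/\delta,1\}$ gives, in the barrier sense,
$$\Delta d_x\leq\frac{n-1}\delta+Cv\delta-\int_0^{d_x}\Ric(\alpha',\alpha')\,ds .$$
Since $\Ric(\alpha',\alpha')=(u\circ\alpha)''-\frac12$ and $|\nabla u|(x)\leq\sqrt v$, we get $\Delta_fd_x\leq (n-1)/\delta+C\sqrt v+d_x/2$. Hence
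$$\Delta_fd_x^2\leq C+C\sqrt v\,d_x+d_x^2 .$$

Normalize $F(x)=1$, and suppose that $F\leq K$ on the closed ball of radius $D\sqrt v$ about $x$. Put $\eta=K/(D^2v)$. The function $F-\eta d_x^2$ equals $1$ at $x$ and is nonpositive on the boundary, so it has an interior maximum. At that point,
$$1+\eta d_x^2\leq F\leq\Delta_fF\leq\eta\,(C+CDv+d_x^2).$$
Thus $1\leq CK(1+D)/D^2$, which is false for large $D$.
\end{proof}

Let $(\Sigma^{n-1},h)$ be a closed manifold and let $\gamma=dr^2+r^2h$ be the cone over it. We say that the soliton is \emph{asymptotic to $\gamma$} if there is a diffeomorphism $\iota$ from $(r_0,\infty)\times\Sigma$ onto the complement of a compact set such that
$$\iota^*\nabla u=\tfrac r2\partial_r,\qquad |\nabla^k(\iota^*g-\gamma)|_\gamma=O(r^{-2-k})\quad\text{for all }k\geq0;$$
see \cite{BC,CDS}. Using the flow of $\nabla u$, we extend $\iota$ to an open embedding of $(0,\infty)\times\Sigma$, and we identify this set with its image. Then $\varphi_t(r,y)=(r/\sqrt t,y)$, and $g(t)\to\gamma$ locally smoothly on $(0,\infty)\times\Sigma$ as $t\to0$. Writing $S=R_h-(n-1)(n-2)$, we have
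$$R=Sr^{-2}+O(r^{-4}),\qquad V=\tfrac14r^2+O(1)\qquad\text{as }r\to\infty .$$

The scalar curvature is often used as a barrier in Ricci flow; see for instance \cite{AC,De}. The point of the next theorem is that it can be replaced by a barrier which is bounded by a dimensional constant.

\begin{Thm}\label{gradient}
Suppose that $(M,g,f)$ has $R\geq0$ and is asymptotic to a cone with $S>0$. Let $\theta\in C^\infty(\Sigma)$ satisfy $|\nabla\theta|_h^2\leq\Lambda S$. Then there is a function $\Phi$ on $M$ such that $\Delta_f\Phi=0$, $\Phi(r,\cdot)\to\theta$ uniformly as $r\to\infty$, $\min\theta\leq\Phi\leq\max\theta$, and
$$|\nabla\Phi|^2\leq\Lambda G,\qquad\text{where}\quad G:=\frac{R}{1+\frac2nR}<\frac n2 .$$
\end{Thm}

\begin{proof}
Since $S>0$, we have $R>0$. The function $G$ is increasing and concave in $R$, and $\Delta_fR\leq-R(1+\frac2nR)$. Therefore
\begin{equation}\label{super}
\Delta_fG\leq\frac{\Delta_fR}{(1+\frac2nR)^2}\leq-G .
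\end{equation}

Choose $\tilde\theta\in C^\infty(M)$ with $\tilde\theta(r,y)=\theta(y)$ for large $r$. Then $\Delta_f\tilde\theta=O(r^{-2})$, so $|\Delta_f\tilde\theta|\leq C'G$ for some constant $C'$. Solve $\Delta_f\xi=-\Delta_f\tilde\theta$ with zero boundary values on an exhaustion of $M$. By \eqref{super}, the solutions are bounded in absolute value by $C'G$. A subsequence converges to a solution on $M$ with $\xi=O(r^{-2})$. The metrics $g(t)$, $t\in[\frac12,1]$, have bounded geometry, so \eqref{heat} and interior parabolic estimates give $|\nabla\xi|=O(r^{-2})$. Put $\Phi=\tilde\theta+\xi$. The bounds on $\Phi$ follow from the maximum principle.

The Bochner formula gives $\Delta_f|\nabla\Phi|^2=2|\nabla^2\Phi|^2-|\nabla\Phi|^2$. Combining it with \eqref{super}, we see that $q=|\nabla\Phi|^2/G$ satisfies
$$\Delta_fq+2\langle\nabla\log G,\nabla q\rangle\geq0 .$$
At infinity $q$ tends uniformly to $|\nabla\theta|_h^2/S\leq\Lambda$. Hence $q\leq\Lambda$ on $M$.
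\end{proof}

We call $\Phi$ the \emph{extension} of $\theta$. By Theorem \ref{gradient}, a function which is $1$-Lipschitz for the metric $Sh$ has a $\sqrt{n/2}$-Lipschitz extension. The next theorem uses extensions to localize the volume monotonicity of \cite{CN}.

\begin{Thm}\label{volume}
In the situation of Theorem \ref{gradient}, suppose that $\theta\geq0$. Then for all $a,\tau>0$,
$$\Vol\{u\leq\tau,\ \Phi\leq a\}\leq C(n)\,\tau^{n/2}\,\Vol_h\{\theta\leq2a\}.$$
\end{Thm}

\begin{proof}
Let $\chi\geq0$ be a smooth convex function and put $\Psi=\chi(\Phi)$. Then $\Psi$ and $\nabla\Psi$ are bounded, and $\Delta_f\Psi\geq0$. Integrating by parts twice and using Lemma \ref{ident}, we find
\begin{align*}
0\leq\int_Me^{-u/\tau}\Delta_f\Psi
&=-\Big(1+\frac1\tau\Big)\int_M\Psi\Big(\Delta u-\frac{|\nabla u|^2}\tau\Big)e^{-u/\tau}\\
&=\Big(1+\frac1\tau\Big)\int_M\Psi\Big(\frac u\tau-\frac n2-\Big(1+\frac1\tau\Big)R\Big)e^{-u/\tau}.
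\end{align*}
Since $R\geq0$, it follows that $\tau^{-n/2}\int_M\Psi e^{-u/\tau}$ is nondecreasing in $\tau$. Its limit as $\tau\to\infty$ is $c_n\int_\Sigma\chi(\theta)$, where $c_n=\int_0^\infty s^{n-1}e^{-s^2/4}ds$. Thus
$$\int_M\chi(\Phi)e^{-u/\tau}\leq c_n\tau^{n/2}\int_\Sigma\chi(\theta).$$
By approximation this holds for $\chi(s)=\max\{2-s/a,0\}$, which gives the theorem.
\end{proof}

\section{The growth of $f$ on solitons with tree-like links}

In this section $n=4$. We rely on the following existence theorem.

\begin{Lma}[R. Bamler and E. Chen, {\cite[Corollary 1.6]{BC}}]\label{exist}
For every smooth metric $h$ on $\mathbb S^3$ with $R_h\geq6$, there is a complete expanding gradient Ricci soliton on $\mathbb R^4$ which has $R\geq0$ and is asymptotic to $dr^2+r^2h$.
\end{Lma}

Our links depend on two pieces of data. The first is an infinite rooted tree $T$ in which every vertex has at most two children. Let $N_k\geq1$ be the number of its vertices of depth $k$. The second is a smooth function $\psi$ on $[0,\infty)$ such that
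$$\psi(0)=1,\qquad0\leq\psi'\leq1,\qquad-1\leq\psi''\leq0 .$$
We call such a function \emph{admissible}. Note that $\psi(s+b)\leq\psi(s)+b$ for $b\geq0$, and $\psi(bs)\leq b\psi(s)$ for $b\geq1$. Put $\varepsilon_k=2^{-\lfloor\log_2\psi(k)\rfloor}$. Then $\varepsilon_0=1$, $1\leq\varepsilon_k\psi(k)<2$, and $\varepsilon_{k-1}/\varepsilon_k\in\{1,2\}$.

The construction of M. Gromov and H. B. Lawson \cite{GL} attaches to the round $\mathbb S^3$ necks which end in round cylinders of any sufficiently small radius, keeping the scalar curvature positive. After rescaling, it yields a number $a_0>0$ and finitely many compact \emph{blocks} with scalar curvature at least $12$, each a product near its boundary:
\begin{itemize}
\item For $m\in\{0,1,2\}$ and $b\in\{1,2\}$, the block $P_{m,b}$ is $\mathbb S^3$ minus $m+1$ balls. One boundary component, the entrance, is a round sphere of radius $ba_0$. The other $m$, the exits, are round spheres of radius $a_0$.
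\item For $m\in\{1,2\}$, the block $P_m$ is $\mathbb S^3$ minus $m$ balls. It has $m$ exits of radius $a_0$ and no entrance.
\end{itemize}
On each block fix a smooth function with values in $[0,1]$ which equals $0$ near the entrance and $1$ near the exits. On $P_m$ we require it to vanish at some point $y_0$.

For $j\geq1$, delete from $T$ all vertices of depth greater than $j$. To the root, if it has $m$ children, assign $P_m$. To a vertex of depth $k\geq1$ with $m$ remaining children assign $P_{m,b}$, where $b=\varepsilon_{k-1}/\varepsilon_k$, with lengths multiplied by $\varepsilon_k$. Glue each entrance isometrically to its own exit of the parent block. The result is a smooth manifold $(\Sigma_j,h)$ which is diffeomorphic to $\mathbb S^3$ and has $R_h\geq12$.

On a block of depth $k$, let $\theta$ be $k$ plus the chosen function. Then $\theta$ is smooth on $\Sigma_j$. Put $\sigma=\psi(\theta)$, so that $\varepsilon_k^{-1}\leq\sigma\leq3\varepsilon_k^{-1}$ on blocks of depth $k$.

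\emph{From here on, all constants are independent of $j$ unless they carry $j$ as a subscript.} Since there are finitely many model blocks and $S=R_h-6\geq R_h/2$, we have
\begin{equation}\label{link}
c\sigma^2\leq S\leq C\sigma^2,\qquad|\nabla\theta|_h^2\leq\Lambda S,\qquad|\nabla\sigma|_h\leq C\sigma
\end{equation}
for a constant $\Lambda\geq1$. A block of depth $k$ has diameter at most $C/\psi(k)$ and volume comparable to $\psi(k)^{-3}$.

On the cone $\gamma$ over $\Sigma_j$, the function $\ell(r,y)=r/\sigma(y)$ measures the local scale. It is $C$-Lipschitz by \eqref{link}. The ball of radius $c\ell(p)$ about any point $p$ is uniformly bi-Lipschitz to a Euclidean ball, and on it
\begin{equation}\label{cone}
|\Rm_\gamma|\leq C\ell(p)^{-2},\qquad R_\gamma\geq c\ell(p)^{-2}.
\end{equation}

Let $(M_j,g,f)$ be any soliton given by Lemma \ref{exist} for this cone, and let $\Phi\geq0$ be the extension of $\theta$. For a constant $A\geq1$ chosen below, put
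$$U=\{\ell\geq A\}\subset M_j,\qquad\Omega=M_j\setminus U,\qquad O=(A,y_0)\in U .$$
The set $\Omega$ is open with compact closure, and $\ell=A$ on $\partial\Omega$. We begin with the geometry of $U$.

\begin{Lma}\label{outer}
One can choose $A$ independently of $j$ so that the following hold at every $(r,y)\in U$.
\begin{enumerate}
\item $\frac12\gamma\leq g\leq2\gamma$, $|\Rm|\leq C$ and $cr^2\leq V\leq Cr^2$.
\item $d(r,y)\leq C(\theta(y)+r)$.
\item If $|\nabla\theta'|_h^2\leq\Lambda S$ on $\Sigma_j$ and $\Phi'$ is the extension of $\theta'$, then $|\Phi'(r,y)-\theta'(y)|\leq C$.
\end{enumerate}
\end{Lma}

\begin{proof}
(1) We use pseudolocality in the form given by P. Lu \cite{Lu}. Suppose that a complete Ricci flow with bounded curvature initially has $|\Rm|\leq r_1^{-2}$ on a ball of radius $r_1$ and volume at least $v_0r_1^n$. Then $|\Rm|\leq(\epsilon r_1)^{-2}$ at the center of the ball for a time $(\epsilon r_1)^2$, where $\epsilon=\epsilon(n,v_0)$. Apply this to $g(t)$ with $r_1=c\ell(p)$, starting at a time $t_0>0$, and let $t_0\to0$. By \eqref{cone} we obtain $|\Rm|(p,t)\leq C\ell(p)^{-2}$ for $t\leq c\ell(p)^2$. Hence, if $A$ is large,
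\begin{equation}\label{pseudo}
|\Rm_{g(t)}|\leq C,\quad\tfrac12\gamma\leq g(t)\leq2\gamma\qquad\text{on }\{\ell\geq A/2\}\times(0,1].
\end{equation}
The bounds on $V$ follow from $u=R+\frac14r^2g(\partial_r,\partial_r)$.

(2) Let $y$ lie in a block of depth $k$, and follow the chain of blocks from the root to $y$. Cross the block of depth $i$ at the radius $r_i=A\psi(i+1)$, which costs length at most $Cr_i/\psi(i)\leq C$. Join these crossings to each other, to $O$ and to $(r,y)$ by radial segments. The radii $r_i$ are nondecreasing and at most $A(k+2)$, so the segments have total length at most $C(k+r)$. The whole path lies in $U$.

(3) If $A$ is large, the unit $\gamma$-ball $B$ about $(r,y)$ lies in $\{\ell\geq A/2\}$ and is uniformly bi-Lipschitz to a Euclidean ball. By \eqref{heat}, $\xi_t=\Phi'\circ\varphi_t-\theta'(y)$ solves the heat equation along $g(t)$. Theorem \ref{gradient} and \eqref{pseudo} give $|\nabla\xi_t|^2_{g(t)}\leq\Lambda R_{g(t)}\leq C$ on $B$ for $t\leq1$.

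Let $\zeta\geq0$ be a $C$-Lipschitz function supported in $B$ with $\int\zeta\,dV_\gamma=1$, and put $I(t)=\int\zeta\xi_t\,dV_{g(t)}$. The gradient bound implies $\sup_B|\xi_t|\leq C(1+|I(t)|)$. Therefore
$$|I'(t)|=\Big|\int\big(\langle\nabla\zeta,\nabla\xi_t\rangle+R_{g(t)}\zeta\xi_t\big)\,dV_{g(t)}\Big|\leq C(1+|I(t)|).$$
As $t\to0$, $\xi_t$ tends to $\theta'-\theta'(y)$, which is bounded by $C$ on $B$. Gronwall's inequality gives $|I(1)|\leq C$, and hence $|\xi_1(r,y)|\leq C$.
\end{proof}

The next two lemmas control the curvature in $\Omega$. They follow the pattern of the compactness arguments in \cite{BC} and \cite{CFSZ}, but we need constants which stay bounded as the links grow. Write $Q(\phi)=\int(4|\nabla\phi|^2+R\phi^2)$. Perelman's entropy \cite{Pe} is
$$\mu(g,\tau)=\inf\Big\{\tau Q(\phi)-\int\phi^2\log\phi^2-\frac n2\log(4\pi\tau)-n\Big\},$$
where the infimum is over $\phi\in C_c^\infty$ with $\int\phi^2=1$. We call a metric \emph{noncollapsed} if $\inf_{\tau>0}\mu(g,\tau)>-\infty$. This implies that a ball of radius $\rho$ on which $R\leq\rho^{-2}$ has volume at least $\kappa\rho^n$, where $\kappa>0$ depends only on $n$ and the entropy bound; see \cite[Section 13]{KL}.

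\begin{Lma}\label{entropy}
On $M_j$ we have $\mu(g,\tau)\geq-C$ for all $\tau>0$.
\end{Lma}

\begin{proof}
Cover the cone by balls of radii $c\ell(p)$ with bounded overlap. On each ball, the Euclidean Sobolev inequality and the lower bound in \eqref{cone} bound $\|\phi\|_{L^4}^2$ by $C\int(|\nabla\phi|^2+R_\gamma\phi^2)$. Summing, we obtain $\|\phi\|_{L^4}^2\leq CQ(\phi)$ on the cone. The same inequality then holds on $M_j$, with a uniform constant $C_1\geq1$, for functions supported outside a compact set $K_j$.

Since $R\geq3r^{-2}$ near infinity, a logarithmic cutoff gives smooth functions $\chi_1,\chi_2$ such that $\chi_1$ vanishes near $K_j$, $\chi_2$ has compact support, and
$$\chi_1^2+\chi_2^2=1,\qquad4\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\leq R .$$
Let $\int\phi^2=1$, and put $\phi_i=\chi_i\phi$, $m_i=\int\phi_i^2$ and $Q=Q(\phi)$. Then $m_1+m_2=1$ and $Q(\phi_1)+Q(\phi_2)\leq2Q$. Because $R>0$ on the support of $\chi_2$, there is $C_j'\geq1$ with $\|\phi_2\|_{L^4}^2\leq C_j'Q(\phi_2)$ and $m_2\leq C_j'Q$. Jensen's inequality gives $\int\phi_i^2\log\phi_i^2\leq m_i\log(\|\phi_i\|_{L^4}^4/m_i)$. Hence
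\begin{align*}
\int\phi^2\log\phi^2&\leq\sum_i\int\phi_i^2\log\phi_i^2+\log2\\
&\leq2\log(2Q)+2\log C_1+2m_2\log C_j'+2\log2\\
&\leq2\log Q+C+C_j''Q .
\end{align*}
For $\tau\geq2C_j''$ it follows that
$$\mu(g,\tau)\geq\inf_{s>0}\big(\tfrac12s-2\log s\big)-C\geq-C .$$

For arbitrary $\tau$ we use Perelman's monotonicity, which holds for complete flows of bounded geometry \cite{CTY,Zh}. It gives, for $0<t<1$,
$$\mu(g,\tau)\geq\mu\big(g(t),\tau+1-t\big)=\mu\big(g,(\tau+1-t)/t\big).$$
Taking $t$ small completes the proof.
\end{proof}

\begin{Lma}\label{curv}
On $M_j$ we have $|\Rm|\leq CV$.
\end{Lma}

\begin{proof}
We first note that bounds $|\Rm|\leq K$ and $|\nabla u|^2\leq K$ on a ball of radius $K^{-1/2}\leq1$ give scale-invariant bounds on all derivatives of the curvature at its center. Indeed, $\varphi_t$ moves points by at most $CcK^{-1/2}$ for $t\in[1-c/K,1]$, so Shi's local estimates apply to $g(t)$.

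Let $x_j$ maximize $|\Rm|/V$ on $M_j$, and put $\lambda_j=|\Rm|(x_j)$. Suppose that $\lambda_j/V(x_j)\to\infty$ along a subsequence. On the unit ball about $x_j$ we have $V\leq2V(x_j)$, so there
$$|\Rm|\leq2\lambda_j,\qquad R+|\nabla u|^2\leq2V(x_j)=o(\lambda_j).$$
By Lemma \ref{entropy}, a subsequence of $(M_j,\lambda_jg,x_j)$ converges smoothly to a complete nonflat manifold $X$ with Euclidean volume growth. The functions $u-u(x_j)$ converge smoothly to zero, so the soliton equation shows that $X$ is Ricci-flat.

By J. Cheeger and A. Naber \cite[Section 8]{ChNa}, a complete Ricci-flat four-manifold with Euclidean volume growth is asymptotically locally Euclidean (ALE). In particular, $X$ is diffeomorphic to a relatively compact open subset of itself, and so it embeds in a bounded subset of $M_j\cong\mathbb R^4$ for large $j$. Translating, we obtain arbitrarily many disjoint copies of $X$ in $\mathbb S^4$. But B. Chow, M. Freedman, H. Shin and Y. Zhang \cite[Section 3]{CFSZ} proved that a closed four-manifold contains only boundedly many disjoint copies of a nonflat Ricci-flat ALE manifold. This is a contradiction.
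\end{proof}

We can now describe the distance function and the potential on all of $M_j$.

\begin{Prop}\label{potential}
On $M_j$ we have
$$c(1+d)\leq\Phi+\sqrt V\leq C(1+d),\qquad V\geq c\,\psi(d)^2,\qquad|\Rm|\leq C\psi(d)^2 .$$
\end{Prop}

\begin{proof}
Recall that $|\nabla\Phi|^2\leq\Lambda G\leq2\Lambda$.

\emph{Step 1. We have $\psi(\Phi)\leq C\sqrt V$ on $M_j$.} Put $H=\sqrt{GV}$. By \eqref{super} and $\Delta_fV=V$,
$$\frac{\Delta_fH}H=\frac12\Big(\frac{\Delta_fG}G+\frac{\Delta_fV}V\Big)-\frac14|\nabla\log G-\nabla\log V|^2\leq0 .$$
Also $\Delta_f\psi(\Phi)=\psi''(\Phi)|\nabla\Phi|^2\geq-\Lambda G$. Hence $Z=\psi(\Phi)-\Lambda G-C'H$ satisfies $\Delta_fZ\geq0$ for every $C'>0$. At infinity $Z$ tends to $\sigma-\frac12C'\sqrt S$, which is nonpositive for a uniform choice of $C'$ by \eqref{link}. Thus $Z\leq0$. Since $G\leq2\leq V$, the claim follows.

\emph{Step 2. We have $V\leq C\psi(\Phi)^2$ on $\Omega$.} On $\partial\Omega$ we have $r=A\psi(\theta)$. By Lemma \ref{outer}, there is a constant $a$ with $V\leq a\psi(\Phi)^2$ there. Since $\psi'^2+\psi\psi''\leq1$,
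$$\Delta_f\big(V-a\psi(\Phi)^2\big)\geq V-4a\Lambda .$$
So $V\leq4a\Lambda$ at any interior maximum of $V-a\psi(\Phi)^2$. Therefore $V\leq a\psi(\Phi)^2+4a\Lambda$ on $\Omega$.

\emph{Step 3. Every point $x$ lies within distance $C\sqrt{V(x)}$ of $U$.} By Steps 1 and 2 and the bound $\psi'\leq1$, there is a constant $b\geq1$, independent of $x$, such that
$$V\leq bV(x)+b(\Phi-\Phi(x))^2\qquad\text{on }\Omega .$$
Put $F=V-b(\Phi-\Phi(x))^2-4b\Lambda$. Then $F\leq bV(x)$ on $\Omega$, while on $M_j$
$$\Delta_fF=V-2b|\nabla\Phi|^2\geq V-4b\Lambda\geq F .$$
Suppose that $V(x)\geq8b\Lambda$, so that $F(x)\geq V(x)/2$. By Lemma \ref{curv} we may apply Lemma \ref{grow} with $K=2b$. It gives a point within distance $C\sqrt{V(x)}$ of $x$ at which $F>bV(x)$, and this point lies in $U$. If $V(x)<8b\Lambda$, first apply Lemma \ref{grow} to $V$. It gives a point $x'$ within distance $C$ of $x$ with $8b\Lambda\leq V(x')\leq C$, and the previous case applies to $x'$.

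\emph{Step 4.} The functions $\Phi$ and $\sqrt V$ are $C$-Lipschitz, and they are bounded by $C$ at $O$ by Lemma \ref{outer}. Hence $\Phi+\sqrt V\leq C(1+d)$. Given $x$, choose $z=(r,y)\in U$ as in Step 3. Then
$$r\leq C\sqrt{V(z)}\leq C\sqrt{V(x)},\qquad\theta(y)\leq\Phi(z)+C\leq\Phi(x)+C\sqrt{V(x)}.$$
Lemma \ref{outer}(2) now gives $1+d\leq C(\Phi+\sqrt V)$. Together with Step 1, this yields
$$\psi(d)\leq C\big(\psi(\Phi)+\sqrt V\big)\leq C\sqrt V .$$
Finally, $|\Rm|\leq C$ on $U$, and $|\Rm|\leq CV\leq C\psi(\Phi)^2\leq C\psi(d)^2$ on $\Omega$.
\end{proof}

The lower bound for $V$ is attained up to a constant. If $y$ lies in a block of depth $k\leq j$, then by Lemma \ref{outer} and Proposition \ref{potential} the point $z(y)=(A\sigma(y),y)$ satisfies
\begin{equation}\label{points}
V\leq C\psi(k)^2,\qquad\Phi\geq k-C,\qquad ck-C\leq d\leq C(k+1).
\end{equation}

\section{Volume estimates of expanding solitons with $R\geq0$}

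Two positive functions $v_1,v_2$ on $[1,\infty)$ have the same \emph{growth type}, written $v_1\sim v_2$, if there is $C\geq1$ such that $v_1(\rho)\leq Cv_2(C\rho)$ and $v_2(\rho)\leq Cv_1(C\rho)$ for all $\rho\geq1$. The growth type of $\Vol(B_\rho)$ does not depend on $O$.

We first recall the two known restrictions. The monotonicity is due to Carrillo and Ni \cite{CN} (see also \cite{Ch}), and the upper bound follows the argument of Munteanu and Wang \cite{MW}.

\begin{Prop}\label{necessary}
If $(M^n,g,f)$ has $R\geq0$, then $\Vol(B_\rho)/\big(\rho+2\sqrt{u(O)}\big)^n$ is nondecreasing, and $\Vol(B_\rho)\leq Ce^{C\rho}$.
\end{Prop}

\begin{proof}
We have $|\nabla u|\leq\sqrt{u(O)}+d/2$. Hence, for almost every $\rho$,
$$\frac n2\Vol(B_\rho)\leq\int_{B_\rho}\Delta u\leq\Big(\sqrt{u(O)}+\frac\rho2\Big)\frac{d}{d\rho}\Vol(B_\rho),$$
which gives the monotonicity. Along a minimizing geodesic from $O$, the function $m=\Delta d$ satisfies $m'+m^2/(n-1)\leq\frac12-u''$. Fix $\delta>0$ smaller than the injectivity radius at $O$, and put $J(\rho)=\int_\delta^\rho m$. Integration and the Cauchy--Schwarz inequality give
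$$J'+\frac{J^2}{(n-1)\rho}\leq C(1+\rho).$$
Thus $J'<0$ whenever $J$ exceeds a suitable multiple of $1+\rho$, and so $J\leq C(1+\rho)$. The volume element in polar coordinates is at most $Ce^J$.
\end{proof}

For a tree $T$ and an admissible function $\psi$, put
$$w_T(\rho)=\sum_{0\leq k\leq\rho}N_k\,\psi(k)^{-3}.$$

\begin{Lma}\label{tree}
Let $\psi$ be admissible, and let $w$ be a nondecreasing function on $[1,\infty)$ with
\begin{equation}\label{range}
c\int_0^\rho\psi(s)^{-3}\,ds\leq w(\rho)\leq Ce^{C\rho}.
\end{equation}
Then $w_T\sim w$ for some tree $T$.
\end{Lma}

\begin{proof}
Set $w(0)=w(1)$ and $N_0=1$. Define $N_{k+1}=2N_k$ if $w_T(k)<w(k)$, and $N_{k+1}=1$ otherwise. Since $1\leq N_{k+1}\leq2N_k$, there is a tree of the required kind with these numbers of vertices. In the first case $w_T(k+1)\leq3w_T(k)<3w(k)$. In the second case $w_T$ increases by $\psi(k+1)^{-3}$. By induction and \eqref{range},
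$$w_T(k)\leq3w(k)+\sum_{i\leq k}\psi(i)^{-3}\leq Cw(k).$$

Now let $k\geq1$, and let $p$ be a large integer. If $w_T(i)\geq w(i)$ for some $i\in[k,pk)$, then $w_T(pk)\geq w(k)$. Otherwise $N_{pk}\geq2^{(p-1)k}$, and
$$w_T(pk)\geq\frac{2^{(p-1)k}}{(1+pk)^3}\geq\Big(\frac{2^{p-1}}{(1+p)^3}\Big)^k\geq w(k)$$
for a choice of $p$ which is independent of $k$.
\end{proof}

The following theorem prescribes the growth of the volume and of the potential at the same time.

\begin{Thm}\label{realize}
Let $n\geq4$, let $\psi$ be admissible, and let $w$ be a nondecreasing function satisfying \eqref{range}. Then there is a complete noncollapsed $n$-dimensional expanding gradient Ricci soliton with $R>0$ such that
\begin{enumerate}
\item $\Vol(B_\rho)\sim\rho^nw(\rho)$;
\item $c\,\psi(\rho)^2\leq\inf_{M\setminus B_\rho}\big(\frac n2-f\big)\leq C\psi(\rho)^2$ for all $\rho>0$;
\item $|\Rm|\leq C\psi(d)^2$.
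\end{enumerate}
\end{Thm}

\begin{proof}
Choose $T$ by Lemma \ref{tree}, and let $M_j$ be the solitons of Section 3.

\emph{Step 1. The upper volume bound.} Let $\rho\geq1$. By Proposition \ref{potential}, $B_\rho\subset\{u\leq C\rho^2,\ \Phi\leq C\rho\}$. Since $\theta\geq k$ on blocks of depth $k$, Theorem \ref{volume} gives
$$\Vol(B_\rho)\leq C\rho^4\Vol_h\{\theta\leq C\rho\}\leq C\rho^4w_T(C\rho).$$

\emph{Step 2. The lower volume bound.} Let $1\leq\rho\leq j$. On blocks of depth at most $\rho$ we have $\sigma\leq\rho+2\leq3\rho$. So the points $(r,y)$ with $y$ in these blocks and $3A\rho\leq r\leq6A\rho$ lie in $U$. By Lemma \ref{outer}, they form a subset of $B_{C\rho}$ whose $g$-volume is comparable to its $\gamma$-volume. Therefore
$$\Vol(B_{C\rho})\geq c\rho^4w_T(\rho).$$

\emph{Step 3. The limit.} By Proposition \ref{potential}, the curvature and the potential are bounded on each $B_\rho$ independently of $j$. The same is then true of their derivatives, as in the proof of Lemma \ref{curv}. By Lemma \ref{entropy} and the Cheeger--Gromov compactness theorem, a subsequence of $(M_j,g,f,O)$ converges smoothly to a complete expanding gradient Ricci soliton $(M,g,f,O)$ with $R\geq0$.

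The entropy bound and the estimates of Steps 1 and 2 pass to the limit. Hence $M$ is noncollapsed and satisfies (1). Proposition \ref{potential} gives (3) and the lower bound in (2). For each $k$, the points in \eqref{points} stay at bounded distance from $O$, so they subconverge to a point of $M$ with the same bounds on $V$ and $d$. Taking $k$ to be a large multiple of $1+\lfloor\rho\rfloor$ gives the upper bound in (2).

The $f$-harmonic functions $\Phi$ also subconverge smoothly. Their limit satisfies $|\nabla\Phi|^2\leq\Lambda R$, and it is unbounded by \eqref{points}. Thus $R\not\equiv0$, and so $R>0$. This proves the theorem for $n=4$.

\emph{Step 4. Higher dimensions.} Take $M\times\mathbb R^{n-4}$ with the potential $f-|x|^2/4$. The growth type is multiplied by $\rho^{n-4}$. The entropy bound is preserved, because the logarithmic Sobolev inequality tensorizes with the Euclidean one. Properties (2) and (3) are preserved because $\psi$ is nondecreasing and $1$-Lipschitz.
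\end{proof}

We can now prove the classification.

\begin{Thm}\label{main}
Let $n\geq4$, and let $v$ be a positive nondecreasing function on $[1,\infty)$. The following are equivalent.
\begin{enumerate}
\item There is a complete $n$-dimensional expanding gradient Ricci soliton with $R\geq0$ and $\Vol(B_\rho)\sim v(\rho)$.
\item We have $v(\rho)\sim\rho^nw(\rho)$, where $w$ is positive and nondecreasing and $w(\rho)\leq Ce^{C\rho}$.
\item There is a complete noncollapsed $n$-dimensional expanding gradient Ricci soliton with $R>0$, $\Vol(B_\rho)\sim v(\rho)$ and
$$c(1+d)^2\leq\tfrac n2-f\leq C(1+d)^2 .$$
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2), and (3) clearly implies (1). Assume (2), and take $\psi(s)=1+s$. Since $\int_0^\infty\psi^{-3}<\infty$, condition \eqref{range} holds and Theorem \ref{realize} applies. The upper bound on $\frac n2-f$ holds because $\sqrt V$ is Lipschitz.
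\end{proof}

\begin{Rmk}
The choice $\psi\equiv1$ in Theorem \ref{realize} shows that every growth type $\rho^{n+1}w(\rho)$, with $w$ as in Theorem \ref{main}(2), occurs on a noncollapsed soliton with $R>0$ and bounded curvature.
\end{Rmk}

\begin{Rmk}
If $b_i\geq2^i$, then $\psi(s)=1+\sum_{i\geq1}(1-e^{-s/b_i})$ is admissible and unbounded. It grows as slowly as we like when $b_i$ increases fast enough. Hence, even for noncollapsed solitons with $R>0$, properness of $f$ implies no rate of growth for $\inf_{M\setminus B_\rho}(-f)$. In contrast, $\sup_{\partial B_\rho}(-f)$ is asymptotic to $\rho^2/4$ on every expanding soliton with nonconstant potential \cite{MW}. Taking $w=e^\rho$, we also see that the polynomial bound of \cite{CMZ} fails if $R$ is allowed to grow at any prescribed unbounded rate. By the previous remark, it fails as well if $f$ is not proper.
\end{Rmk}

\section{Tangent cones at infinity of expanding solitons with $R>0$}

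By a tangent cone at infinity we mean a pointed Gromov--Hausdorff limit of $(M,\lambda_i^{-2}g,O)$ with $\lambda_i\to\infty$. One always exists when $\Ric\geq0$. Positive scalar curvature does not suffice, even together with noncollapsing and quadratic growth of the potential.

\begin{Thm}
For every $n\geq4$ there is a complete noncollapsed $n$-dimensional expanding gradient Ricci soliton with $R>0$ which has no tangent cone at infinity. It can be chosen either with bounded curvature, or with $\frac n2-f$ comparable to $(1+d)^2$.
\end{Thm}

\begin{proof}
Carry out the construction in the proof of Theorem \ref{realize} with the full binary tree, and with $\psi\equiv1$ or $\psi(s)=1+s$. Let $k\geq1$ and $j\geq2k$.

For each of the $2^k$ vertices $v$ of depth $k$, define $\theta_v=\theta-k$ on the blocks of $v$ and its descendants, and $\theta_v=0$ elsewhere. This function is smooth and satisfies $|\nabla\theta_v|_h^2\leq\Lambda S$. Its extension $\Phi_v$ is $\sqrt{2\Lambda}$-Lipschitz by Theorem \ref{gradient}. Choose $y_v$ in the block of a descendant of $v$ of depth $2k$, and put $z_v=z(y_v)$. Then $z_v\in B_{Ck}$ by \eqref{points}. For $v'\neq v$, Lemma \ref{outer}(3) gives
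$$\Phi_v(z_v)\geq k-C,\qquad\Phi_v(z_{v'})\leq C .$$
Hence $\operatorname{dist}(z_v,z_{v'})\geq ck$ when $k$ is large.

Letting $j\to\infty$, we find for every large $k$ a set of $2^k$ points in $B_{Ck}\subset M$ with mutual distances at least $ck$. The same holds in $M\times\mathbb R^{n-4}$. So for any $\lambda_i\to\infty$, a ball of fixed radius in $(M,\lambda_i^{-2}g,O)$ contains $c$-separated sets whose cardinalities tend to infinity. Such a sequence has no convergent subsequence.
\end{proof}

\end{document}
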